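\documentclass[11pt, notitlepage]{article}
\usepackage{amssymb,amsmath,amsthm,esint,a4wide}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{\sc Anomalous focusing and failure of Lipschitz regularity for a doubly nonlinear nonlocal parabolic $p$-Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that sign changing solutions of the nonlocal Trudinger equation
$\partial_t(|u|^{p-2}u)+(-\Delta_p)^su=0$ develop singularities from smooth initial data.
For $p>3$ and $sp>2$, the negative phase of a radially nondecreasing solution can only disappear through a singularity whose H\"older exponent is strictly smaller than the scaling exponent $\frac{sp}{p-1}$.
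Consequently, Lipschitz regularity fails in a part of the range $sp>p-1$, in which it holds for stationary solutions, for positive solutions and for the parabolic fractional $p$-Laplace equation.
The proof combines energy estimates with an induction over scales that runs backward in time.
For $p>2$ and $sp<p-1$, we prove the loss of Lipschitz regularity without any symmetry assumption.

\medskip
\noindent Key words: Nonlocal Trudinger equation, fractional $p$-Laplace equation, sign changing solutions, focusing, gradient blow-up.

\medskip
\noindent\textit{2020 Mathematics Subject Classification:} 35K92, 35B65, 35B44, 35R11.
\end{abstract}

\section{Introduction}
We are concerned with the regularity of sign changing solutions to the nonlocal Trudinger equation
\begin{equation}\label{maineqn}
\partial_t(|u|^{p-2}u)+\mathcal{L}u=0\text{ in }\R^n\times(0,T),\quad p>2,
\end{equation}
where $n\geq1$, $0<s<1$ and $\mathcal L$ is the fractional $p$-Laplace operator
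$$
\mathcal{L}u(x,t)=\text{P.V.}\int_{\R^n}\frac{|u(x,t)-u(y,t)|^{p-2}(u(x,t)-u(y,t))}{|x-y|^{n+sp}}\,dy.
$$
The corresponding local equation is
\begin{equation}\label{pLap}
\partial_t(|u|^{p-2}u)-\text{div}(|\nabla u|^{p-2}\nabla u)=0.
\end{equation}
Its nonnegative solutions satisfy Harnack's inequality \cite{Tr,KK}, and by a recent theorem of B\"ogelein, Duzaar, Gianazza, Liao and Scheven \cite{BDGLS} they have H\"older continuous gradients.

The regularity theory of \eqref{maineqn} was initiated by Banerjee, Garain and Kinnunen \cite{BGK}, who proved local boundedness, a reverse H\"older inequality and a logarithmic estimate for measurable kernels. The De Giorgi--Nash--Moser theory that they aimed at is now available. The weak Harnack inequality is due to Prasad \cite{Pr1}, H\"older continuity of signed solutions to Adimurthi \cite{Ad}, and the full Harnack inequality to Ciani and Nakamura \cite{CN}, see also \cite{CDS}. The next question is how much more is true for the model kernel. All the results for related equations recalled below suggest H\"older continuity with every exponent less than $\min\{1,\frac{sp}{p-1}\}$, and Lipschitz continuity if $sp>p-1$.

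We prove that both expectations are false. Our main result (Theorem \ref{focusing}) states that, if $p>3$ and $sp>2$, every radially nondecreasing solution satisfies
$$
u(0,T)=0\quad\text{and}\quad u(x,T)\geq b|x|^{\frac{sp-\epsilon}{p-1}}\text{ near the origin}
$$
at the time $T$ when its negative phase disappears. Here $b>0$, and $\epsilon>0$ depends only on $n$, $p$ and $s$. This happens for smooth initial data in the whole space, so that neither exterior values nor source terms are responsible. For $sp<p-1$ we also exhibit a more elementary obstruction which needs no symmetry (Theorem \ref{nodal}). Together they show that Lipschitz regularity fails whenever $p>3$ and $sp<p-1+\epsilon_0(n,p)$, where $\epsilon_0>0$ (Theorem \ref{cauchy}).

For the elliptic equation $\mathcal Lu=0$, H\"older continuity was established by Di Castro, Kuusi and Palatucci \cite{DKP}. Allowing a bounded right-hand side, Brasco, Lindgren and Schikorra \cite{BLSc} reached every exponent less than $\min\{1,\frac{sp}{p-1}\}$, and Biswas and Topp \cite{BT} proved Lipschitz continuity for $sp>p-1$.

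For the parabolic equation $\partial_tu+\mathcal Lu=0$, the same spatial H\"older exponents were obtained by Brasco, Lindgren and Str\"omqvist \cite{BLSt}. Lipschitz estimates are due to Prasad \cite{Pr2} for $sp>p-1$ and to Jesus, Sobral and Urbano \cite{JSU} for $sp>p-2$. Giovagnoli, Jesus and Silvestre \cite{GJS} proved H\"older estimates for the gradient.

The work closest to ours is that of Shang, Xue and Zhang \cite{SXZ}. For $sp>p-1$ they prove Lipschitz and $C^{1,\alpha}$ estimates for \eqref{maineqn} in regions where $u$ is bounded away from zero. They also use sign changing exterior data to rule out certain $C^{1,\alpha}$ bounds that are uniform up to the initial time. That example rests on the cusp of the inverse of $a\mapsto|a|^{p-2}a$, as does Theorem \ref{nodal}. Theorem \ref{cauchy} shows that their Lipschitz estimate does not extend across the zero set of signed solutions throughout the range $sp>p-1$. Anomalous exponents in focusing problems were discovered by Aronson and Graveleau \cite{AG} for the porous medium equation, see also \cite{AA,GV}. Those constructions use ordinary differential equations for self-similar profiles, which are not available here.

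The mechanism behind Theorem \ref{focusing} is nonlocal, and may be described informally as follows. At scale $r$, the tail of the positive phase lifts $v=|u|^{p-2}u$ at some rate $F(r)$. Since the kernel is strictly subharmonic away from the origin, it also imprints a positive multiple of $|x|^2$ on $v$. For $p>3$ the diffusion in the negative phase is too degenerate to remove this oscillation, and for $sp>2$ the oscillation becomes comparable to $F(r)|x|^{sp}$ at a smaller scale. That scale then increases the tail by a fixed factor, and the process repeats.

The plan of the paper is the following. Section 2 contains the notation and the statements of the main results. In Section 3 we derive two energy estimates, from which Theorem \ref{focusing} is deduced in Section 4. Theorems \ref{nodal} and \ref{cauchy} are proved in Section 5. Solutions of the Cauchy problem are constructed in the appendix.

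\section{Preliminaries and main results}
Let $B_r$ be the open ball of radius $r$ centered at the origin. We write
$$
\beta=sp,\quad J(a)=|a|^{p-2}a,\quad v=J(u),\quad \delta u=u(x)-u(y),\quad d\mu=\frac{dx\,dy}{|x-y|^{n+\beta}},
$$
and
$$
\E(u,\phi)=\frac12\int_{\R^n}\int_{\R^n}J(\delta u)\,\delta\phi\,d\mu .
$$
The time variable is often suppressed. In Sections 2--4, the letters $c$ and $C$ stand for positive constants depending only on $n$, $p$ and $s$.

\begin{Definition}\label{solution}
Let $I$ be a compact interval. A function
$$
u\in L^\infty(\R^n\times I)\cap C(I;L^p_{\loc}(\R^n))\cap L^p(I;W^{s,p}_{\loc}(\R^n))
$$
is a weak solution of \eqref{maineqn} in $\R^n\times I$ if
\begin{equation}\label{weak}
\int_{\R^n}\big(v(x,t_2)-v(x,t_1)\big)\phi(x)\,dx=-\int_{t_1}^{t_2}\E(u(\cdot,t),\phi)\,dt
\end{equation}
for all $t_1,t_2\in I$ and all compactly supported $\phi\in W^{s,p}(\R^n)$.
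\end{Definition}

If $u$ is a weak solution, then so is $\lambda u(rx,t_0+r^\beta t)$ for $\lambda\in\R$ and $r>0$. The following chain rule, which goes back to Alt and Luckhaus \cite{AL}, allows test functions that depend on the solution.

\begin{Lemma}\label{chain}
Let $u$ be a weak solution, let $\xi\geq0$, $\xi\not\equiv0$, be Lipschitz with compact support and let $\bar v(t)=\int\xi v\,dx/\int\xi\,dx$. Then the integrals below are absolutely continuous in $t$, and
$$
\frac{d}{dt}\,\frac{p-1}{p}\int\xi|u|^p\,dx=-\E(u,\xi u),\qquad
\frac{d}{dt}\,\frac12\int\xi(v-\bar v)^2\,dx=-\E(u,\xi(v-\bar v)).
$$
\end{Lemma}

\begin{proof}
Let $\Theta(v)$ be $\frac{p-1}p|v|^{\frac p{p-1}}$ or $\frac12v^2$, and let $X$ consist of the functions in $W^{s,p}(\R^n)$ that vanish outside the support of $\xi$. Then $\phi=\xi\Theta'(v)\in L^p(I;X)$ and $\ell=-\E(u,\cdot)\in L^{p'}(I;X^*)$. Put $\ell_h(t)=\frac1h\int_t^{t+h}\ell$. By convexity and \eqref{weak}, the forward difference quotient of $\int\xi\Theta(v)\,dx$ with step $h$ lies between $\langle\ell_h(t),\phi(t)\rangle$ and $\langle\ell_h(t),\phi(t+h)\rangle$. Integrating in $t$ and letting $h\to0$, we get $\frac d{dt}\int\xi\Theta(v)\,dx=\langle\ell,\phi\rangle$. For the second formula, we subtract the derivative of $\frac12\bar v^2\int\xi\,dx$, which is $-\bar v\,\E(u,\xi)$.
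\end{proof}

We call $u$ radially nondecreasing if, for every $t$, it agrees almost everywhere with a nondecreasing function of $|x|$. We denote the right continuous version of that function by $u(r,t)$, $r\geq0$. Let
$$
\psi(x)=c_1\min\{1,(2-2|x|)_+\}\quad\text{and}\quad\chi(x)=c_2(2-|x|)_+
$$
be normalized to have integral one, and let $\psi_r=r^{-n}\psi(\cdot/r)$ and $\chi_r=r^{-n}\chi(\cdot/r)$. At each time, we measure the mean, the oscillation and the size of $v$ at scale $r$ by
\begin{gather*}
M(r)=\int v\psi_r\,dx,\qquad D(r)=\int v(\chi_r-\psi_r)\,dx,\\
O(r)=\fint_{B_r}(v(r)-v(x))\,dx,\qquad A(r)=|v(r)|+O(r).
\end{gather*}

\begin{Lemma}\label{radial}
If $v$ is bounded and radially nondecreasing and $0<\rho\leq r$, then
\begin{gather}
v(r)-v(\rho)\leq(r/\rho)^nO(r),\qquad O(\rho)\leq(r/\rho)^nO(r),\label{rad1}\\
cO(r)\leq D(r)\leq CO(2r),\label{rad2}\\
0\leq v(r)-M(r)\leq CO(r),\qquad O(r)\leq C(M(2r)-M(r)),\label{rad3}\\
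\fint_{B_r}|v|\,dx+\sup_{B_r\setminus B_{r/16}}|v|\leq CA(r),\qquad A(r)\leq C(|M(r)|+|M(2r)|).\label{rad4}
\end{gather}
\end{Lemma}

\begin{proof}
We may take $r=1$. By Fubini's theorem, $O(\rho)=\rho^{-n}\int_{(0,\rho]}\lambda^n\,dv(\lambda)$, which gives \eqref{rad1}. Let $\phi$ be $\chi-\psi$ or $\psi_2-\psi$. Since $\int\phi\,dx=0$, we have
$$
\int v\phi\,dx=\int_{(0,2)}\phi^*(\lambda)\,dv(\lambda),\qquad \phi^*(\lambda)=-\int_{B_\lambda}\phi\,dx.
$$
The function $\phi$ is negative for $|x|\leq\frac12$, because $\chi(0)=(n+1)2^{-n}|B_1|^{-1}\leq|B_1|^{-1}<c_1$. It is affine in $|x|$ on $[\frac12,1]$ and positive on $[1,2)$. Hence $0\leq\phi^*\leq C\lambda^n$ on $(0,2)$ and $\phi^*\geq c\lambda^n$ on $(0,1]$. This proves \eqref{rad2} and the second part of \eqref{rad3}. The first part of \eqref{rad3} holds since $\psi$ is a bounded probability density on $B_1$. Finally, \eqref{rad4} follows from \eqref{rad1} and \eqref{rad3}.
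\end{proof}

\begin{Lemma}\label{center}
If $u$ is a radially nondecreasing weak solution and $t_1<t_2$, then
$$
v(0,t_2)-v(0,t_1)\geq\int_{t_1}^{t_2}\int_{\R^n}\frac{(u(y,t)-u(0,t))^{p-1}}{|y|^{n+\beta}}\,dy\,dt.
$$
\end{Lemma}

\begin{proof}
We have $J(\delta u)\delta\psi_\rho\leq0$ everywhere. Keeping only the pairs with exactly one point in $B_\rho$, we get
$$
M(\rho,t_2)-M(\rho,t_1)\geq\int_{t_1}^{t_2}\int_{|y|>\rho}\frac{(u(y,t)-u(\rho,t))^{p-1}}{(|y|+\rho)^{n+\beta}}\,dy\,dt.
$$
The claim follows by monotone convergence as $\rho\to0$.
\end{proof}

\subsection*{Statement of the main results.}
The first theorem describes the moment at which the negative phase disappears.

\begin{Theorem}\label{focusing}
Let $p>3$ and $sp>2$. There exist $\epsilon\in(0,1)$ and $C\geq1$, depending only on $n$, $p$ and $s$, with the following property. Let $u$ be a radially nondecreasing weak solution of \eqref{maineqn} in $\R^n\times[0,T]$, $T>0$, such that
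$$
u(0,t)<0\text{ for }t<T,\qquad u(\cdot,T)\geq0,\qquad u(\cdot,T)\not\equiv0 .
$$
Then $u(0,T)=0$, and there is $b>0$, depending on $u$, such that for all sufficiently small $r>0$,
$$
u(r,T)\geq b\,r^{\frac{sp-\epsilon}{p-1}},\qquad
u(0,T-r^{sp})\leq-b\,r^{\frac{sp-\epsilon}{p-1}}\qquad\text{and}\qquad
u(Cr,T-r^{sp})>0 .
$$
The constants $\epsilon$ and $C$ can be chosen uniformly for $s$ in compact subsets of $(\frac2p,1)$.
\end{Theorem}

\begin{Remark}
The second estimate reads $v(0,T)-v(0,t)\geq b^{p-1}(T-t)^{1-\frac{\epsilon}{sp}}$. Thus both terms of \eqref{maineqn} are unbounded near $(0,T)$, for every $s\in(\frac2p,1)$. The third estimate confines the negative phase to a ball of radius $C(T-t)^{\frac1{sp}}$.
\end{Remark}

The second theorem shows that regular solutions satisfy an overdetermined condition on their zero set when $sp<p-1$.

\begin{Theorem}\label{nodal}
Let $p>2$ and $\frac{\max\{1,sp\}}{p-1}<\gamma\leq1$. Let $u$ be a weak solution of \eqref{maineqn} in $\R^n\times[0,T]$ with $\sup_{0\leq t\leq T}[u(\cdot,t)]_{C^{0,\gamma}(B)}<\infty$ for an open ball $B$. Then $u$ and $\partial_tv=-\mathcal Lu$ are continuous in $B\times[0,T]$. Moreover, $\mathcal Lu(x_0,t_0)=0$ whenever $0<t_0<T$ and $x_0\in B$ is a boundary point of $\{x\in B:u(x,t_0)=0\}$.
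\end{Theorem}

Let $u_0-1\in C_0^\infty(\R^n)$. By a solution of the Cauchy problem we mean a function $u$ which is a weak solution in $\R^n\times[0,T]$ for every $T>0$ and satisfies $u(\cdot,0)=u_0$ and $\sup_{t\geq0}\|u(\cdot,t)-1\|_{L^2(\R^n)}<\infty$.

\begin{Theorem}\label{cauchy}
Let $p>2$ and $u_0-1\in C_0^\infty(\R^n)$. The Cauchy problem has a solution, and the following hold.
\begin{enumerate}
\item[(i)] If $\min u_0>0$, there is a solution which is Lipschitz in space, uniformly for $t\geq0$.
\item[(ii)] If $\min u_0<0$ and $sp<p-1$, every solution satisfies $\sup_{0\leq t\leq T}[u(\cdot,t)]_{C^{0,1}(\R^n)}=\infty$ for some $T<\infty$.
\item[(iii)] Let $p>3$, $sp>2$, and let $u_0$ be radially nondecreasing with $u_0(0)<0$. There is a radially nondecreasing solution, and Theorem \ref{focusing} applies to every such solution for some $T\in(0,\infty)$. In particular, there is $\epsilon_0=\epsilon_0(n,p)>0$ such that $u(\cdot,T)$ is not Lipschitz in any neighbourhood of the origin if $p-1\leq sp<p-1+\epsilon_0$.
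\end{enumerate}
\end{Theorem}

\begin{Remark}
We do not determine the optimal H\"older exponent. Our results also leave open whether signed solutions are Lipschitz when $s$ is close to one, or when $2<p\leq3$ and $sp\geq p-1$.
\end{Remark}

\section{Energy estimates}
In this section and the next, $p>3$, $\beta>2$ and $u$ is a radially nondecreasing weak solution. All constants remain bounded and bounded away from zero when $s$ varies in a compact subset of $(\frac2p,1)$.

For a test function $\phi$ supported in $\overline{B_3}$ we write $-\E(u,\phi)=I_1(\phi)+I_2(\phi)+I_3(\phi)$, where
$$
I_1(\phi)=-\frac12\iint_{\substack{x,y\in B_4\\|x-y|<1/16}}J(\delta u)\delta\phi\,d\mu,\qquad
I_2(\phi)=-\frac12\iint_{\substack{x,y\in B_4\\|x-y|\geq1/16}}J(\delta u)\delta\phi\,d\mu,
$$
and
$$
I_3(\phi)=\int_{B_3}\phi(x)\int_{|y|>4}\frac{J(u(y)-u(x))}{|x-y|^{n+\beta}}\,dy\,dx .
$$
We fix a Lipschitz function $0\leq\zeta\leq1$ which equals one on $\{\frac14\leq|x|\leq2\}$ and vanishes outside $\{\frac18\leq|x|\leq3\}$, and we put $\Sigma=B_4\setminus B_{1/16}$. The singular part $I_1$ is controlled by a small correction of the test function.

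\begin{Lemma}\label{corrector}
Let $\omega>0$, and let $z$ satisfy $|z|\leq1$ on $\Sigma$ and $J(\delta u)\delta z\geq\omega^{-1}|\delta u|^p$ on $\Sigma\times\Sigma$. Then, for $0<\kappa\leq1$,
$$
I_1(\psi+\kappa\zeta^pz)\leq C\kappa^{1-p}\omega^{p-1}.
$$
\end{Lemma}

\begin{proof}
Let $|x-y|<\frac1{16}$ and, by symmetry, $\zeta(x)\geq\zeta(y)$. If $\delta\psi\neq0$, then $\zeta(x)=1$. Hence the integrand vanishes unless $\zeta(x)>0$, in which case $x,y\in\Sigma$. We have
$$
\delta(\zeta^pz)=\zeta(x)^p\delta z+z(y)\delta(\zeta^p)\quad\text{and}\quad|\delta\psi|+|\delta(\zeta^p)|\leq C\zeta(x)^{p-1}|x-y|.
$$
With $X=\zeta(x)|\delta u|$, Young's inequality gives
$$
-J(\delta u)\,\delta(\psi+\kappa\zeta^pz)\leq CX^{p-1}|x-y|-\frac\kappa\omega X^p\leq C\Big(\frac\omega\kappa\Big)^{p-1}|x-y|^p .
$$
Since $\beta<p$, the right-hand side is $\mu$-integrable on $\Sigma\times\Sigma$.
\end{proof}

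Our first estimate says that, for short times, the mean $M$ is driven by the signed tail
$$
\T(r,t)=\int_{|y|>r}\frac{v(y,t)}{|y|^{n+\beta}}\,dy .
$$
For a nonnegative function $a$ of the radius, we denote
$$
\hat a(r)=\sum_{k=0}^\infty2^{-k(\beta+\frac1p)}a(2^kr).
$$

\begin{Lemma}\label{mean}
Let $u$ be defined on $[-\tau,0]$, where $0<\tau\leq r^\beta$. Put
$$
a(\rho)=\sup_{-\tau\leq t\leq0}A(\rho,t)\quad\text{and}\quad S(r)=\sum_{k=0}^\infty(2^kr)^{-\beta}a(2^kr).
$$
Then, for $-\tau\leq t\leq0$, we have $|\T(r,t)|\leq CS(r)$ and
$$
\Big|M(r,0)-M(r,t)-\int_t^0\T(r,t')\,dt'\Big|\leq C\Big(\frac\tau{r^\beta}\Big)^{\frac1p}\big(\hat a(r)+\tau S(r)\big).
$$
\end{Lemma}

\begin{proof}
The first claim follows from \eqref{rad4}. For the second, we may assume $r=1$ and $u\not\equiv0$. Let $\phi$ be supported in $\overline{B_3}$ with $|\phi|\leq C$.\\
\textbf{Estimate of $I_2$:} By \eqref{rad4}, $|I_2(\phi)|\leq C\int_{B_4}|v|\,dx\leq C\hat a(1)$.\\
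\textbf{Estimate of $I_3$:} Let $|x|<3$ and $|y|>4$. The kernels $|x-y|^{-n-\beta}$ and $|y|^{-n-\beta}$ differ by at most $C|y|^{-n-\beta-1}$, and by Young's inequality
$$
|J(u(y)-u(x))-v(y)|\leq C\big(|u(x)||u(y)|^{p-2}+|v(x)|\big)\leq C\big(|y|^{-\frac1p}|v(y)|+|y|^{\frac{p-2}p}|v(x)|\big).
$$
Since $\frac{p-2}p<\beta$, summation over dyadic annuli and \eqref{rad4} give
$$
\Big|I_3(\phi)-\T(1,t)\int\phi\,dx\Big|\leq C\hat a(1).
$$
\textbf{Conclusion:} Since $I_1(\psi)\geq0$, we obtain $\partial_tM(1,t)\geq\T(1,t)-C\hat a(1)$. This is one half of the claim, because $\tau\leq\tau^{1/p}$. For the other half, let $\omega^{p-1}=C\hat a(1)$ with $C$ so large that $|u|\leq\omega$ on $\Sigma$. We use Lemma \ref{chain}, Lemma \ref{corrector} with $z=u/\omega$, and the above estimates with $\phi=\psi+\kappa\zeta^pz$. As $|\int\phi\,dx-1|\leq C\kappa$, we get
$$
\frac d{dt}\Big(M(1,t)+\frac{(p-1)\kappa}{p\,\omega}\int\zeta^p|u|^p\,dx\Big)\leq\T(1,t)+C\kappa S(1)+C\kappa^{1-p}\hat a(1).
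$$
The second term in the brackets lies between $0$ and $C\kappa\hat a(1)$. It remains to integrate over $(t,0)$ and to choose $\kappa=\tau^{1/p}$.
\end{proof}

Our second estimate concerns the oscillation in the negative phase. The term $G$ below is the gain due to the subharmonicity of the kernel, and $Q$ is the rate of damping. The tail $\T$ itself does not appear.

\begin{Lemma}\label{oscillation}
Let $m,d>0$ and assume that $v(4r,t)\leq-m$ and $O(4r,t)\leq d$ for $t_1\leq t\leq t_2$. For $|y|>4r$, let $w(y,t)=m^{-\frac1{p-1}}(u(y,t)-u(4r,t))$, and put
$$
G(t)=m\int_{|y|>4r}\frac{w(y,t)^{p-1}}{|y|^{n+\beta+2}}\,dy,\qquad
Q(t)=\Big(\frac dm\Big)^{p-2}r^{-\beta}+\int_{|y|>4r}\frac{w(y,t)^{p-2}}{|y|^{n+\beta}}\,dy .
$$
There is $\kappa_0=\kappa_0(n,p,s)\in(0,1]$ such that, for $0<\kappa\leq\kappa_0$,
$$
D(r,t_1)+c\,r^2\int_{t_1}^{t_2}G\,dt\leq D(r,t_2)+C\kappa d+C\kappa^{1-p}d\int_{t_1}^{t_2}Q\,dt .
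$$
\end{Lemma}

\begin{proof}
By scaling we may assume $r=m=1$. Then $u\leq-1$ on $\overline{B_4}$, so that $|\delta u|\leq|\delta v|$ there. Thus $h(x)=u(4)-u(x)$ satisfies $h\geq0$ on $B_4$ and $\int_{B_4}h\,dx\leq Cd$. We denote $Y=\int_{B_4}h^{p-1}\,dx$.

Let $\bar v$ be the mean of $v$ with weight $\zeta^p$, and let $\omega=64^nd$. By \eqref{rad1}, the oscillation of $v$ on $\Sigma$ is at most $\omega$. Hence $z=(v-\bar v)/\omega$ satisfies the assumptions of Lemma \ref{corrector}. Put
$$
\Psi=\psi+\kappa\zeta^pz\quad\text{and}\quad\mathcal D(t)=D(1,t)-\frac\kappa{2\omega}\int\zeta^p(v-\bar v)^2\,dx .
$$
Then $|\mathcal D(t)-D(1,t)|\leq C\kappa d$, and Lemma \ref{chain} gives, for almost every $t$,
\begin{equation}\label{Dprime}
\mathcal D'=-\E(u,\chi-\Psi)=P-I_1(\Psi)-I_2(\Psi)+I_3(\chi-\Psi),
\end{equation}
where, by monotonicity of $u$ and $\chi$,
$$
P=I_1(\chi)+I_2(\chi)=\frac12\int_{B_4}\int_{B_4}|\delta u|^{p-1}|\delta\chi|\,d\mu .
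$$
\textbf{Estimate of $I_1$ and $I_2$:} By Lemma \ref{corrector}, $I_1(\Psi)\leq C\kappa^{1-p}d^{p-1}$. Since $\Psi$ is bounded, $|I_2(\Psi)|\leq CY$.\\
\textbf{Estimate of $I_3$:} We have $u(y)-u(x)=w(y)+h(x)$ and
$0\leq(w+h)^{p-1}-w^{p-1}\leq C(hw^{p-2}+h^{p-1})$. Therefore
$$
I_3(\chi-\Psi)\geq\int(\chi-\Psi)H\,dx-CdQ-CY,\qquad H(x)=\int_{|y|>4}\frac{w(y)^{p-1}}{|x-y|^{n+\beta}}\,dy .
$$
The function $H$ is smooth and radial in $B_4$. From
$$
\Delta|x|^{-n-\beta}=(n+\beta)(\beta+2)|x|^{-n-\beta-2}
$$
we get $cG\leq\Delta H\leq CG$ in $B_3$, and so $cG\lambda\leq H'(\lambda)\leq CG\lambda$ for $0\leq\lambda\leq3$. The lower bound in \eqref{rad2} involves only values in $B_2$. Applied to $H$, it gives $\int(\chi-\psi)H\,dx\geq cG$. Since $\int\zeta^pz\,dx=0$, we also have
$$
\Big|\int\zeta^pzH\,dx\Big|=\Big|\int\zeta^pz\,(H-H(0))\,dx\Big|\leq CG .
$$
Hence, if $\kappa_0$ is small, $I_3(\chi-\Psi)\geq cG-CdQ-CY$.\\
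\textbf{Estimate of $Y$:} Let $0<\lambda\leq\frac12$. For $x\in B_\lambda$ and $y\in B_{3\lambda}\setminus B_{2\lambda}$ we have $|\delta u|\geq u(\lambda)-u(x)$ and $|\delta\chi|\geq c\lambda$. Thus
$$
P\geq c\lambda^{1-\beta}\int_{B_\lambda}(u(\lambda)-u(x))^{p-1}\,dx .
$$
By \eqref{rad1}, $h\leq(u(\lambda)-u)_++(4/\lambda)^nd$, and consequently
$$
Y\leq C\lambda^{\beta-1}P+C\lambda^{-n(p-1)}d^{p-1}.
$$
As $\beta>1$, we may fix $\lambda=\lambda(n,p,s)$ so small that the resulting multiples of $P$ are absorbed by the first term on the right-hand side of \eqref{Dprime}. Since $d^{p-1}\leq dQ$, we arrive at $\mathcal D'\geq cG-C\kappa^{1-p}dQ$. Integration over $(t_1,t_2)$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{focusing}}
We translate time so that $u$ is defined on $[-T,0]$, with $u(\cdot,0)\geq0$ and $u(\cdot,0)\not\equiv0$. Let
$$
f(r)=M(r,0),\qquad F(r)=\sum_{k=0}^\infty(2^kr)^{-\beta}f(2^kr),\qquad g(r)=\frac{r^{-\beta}f(r)}{F(r)} .
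$$
Then $f\geq0$, $0<F<\infty$ and $\hat f(r)\leq r^\beta F(r)$. The number $g(r)$ is the fraction of the tail that comes from scale $r$, that is,
\begin{equation}\label{Frec}
F(2r)=(1-g(r))F(r).
\end{equation}
We shall prove that $g$ cannot stay small over many consecutive scales. We first recover the solution shortly before the final time from $f$.

\begin{Lemma}\label{short}
There is $\lambda_0=\lambda_0(n,p,s)\in(0,1)$ such that, if $-T\leq t<0$ and $|t|\leq\lambda_0r^\beta$, then
\begin{align}
A(r,t)&\leq C\hat f(r)+C|t|F(r),\label{shortA}\\
M(r,t)&\geq f(r)-C(|t|r^{-\beta})^{\frac1p}r^\beta F(r),\label{shortM}\\
\T(r,t)&\geq cF(r),\label{shortT}\\
v(r,t)&\leq C\hat f(r)-c|t|F(r).\label{shortv}
\end{align}
\end{Lemma}

\begin{proof}
Let $\tau=|t|$, $\kappa=(\tau r^{-\beta})^{1/p}$ and $R_k=2^kr$, and let $a$ and $S$ be as in Lemma \ref{mean}. Both $\hat a$ and $S$ are finite, since $u$ is bounded. We have $S(R_k)\leq S(r)$, $\hat a(R_k)\leq R_k^\beta S(r)$ and $\tau R_k^{-\beta}\leq(\tau R_k^{-\beta})^{1/p}=2^{-ks}\kappa$. Thus Lemma \ref{mean} gives, for $t\leq t'\leq0$ and $k\geq0$,
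\begin{equation}\label{Mf}
|M(R_k,t')-f(R_k)|\leq C\tau S(r)+C2^{-ks}\kappa\,\hat a(R_k)\leq C2^{-ks}\kappa R_k^\beta S(r).
\end{equation}
By \eqref{rad4},
\begin{equation}\label{aM}
a(R_k)\leq C\sup_{t\leq t'\leq0}\big(|M(R_k,t')|+|M(R_{k+1},t')|\big).
\end{equation}
We multiply \eqref{aM} by $R_k^{-\beta}$, sum over $k$ and use the second bound in \eqref{Mf}. This gives $S(r)\leq CF(r)+C\kappa S(r)$, so that $S(r)\leq CF(r)$ if $\lambda_0$ is small. Now \eqref{shortM} follows from \eqref{Mf}.

Next we multiply \eqref{aM} by $2^{-k(\beta+\frac1p)}$, sum over $k$ and use the first bound in \eqref{Mf}. Since $2^{-k(\beta+\frac1p)}\hat a(R_k)\leq\hat a(r)$, we get $\hat a(r)\leq C\hat f(r)+C\tau F(r)+C\kappa\hat a(r)$. For small $\lambda_0$ this yields
\begin{equation}\label{ahat}
\hat a(r)\leq C\hat f(r)+C\tau F(r),
\end{equation}
which contains \eqref{shortA}.

For $|y|\geq R_k$ we have $v(y)\geq M(R_k)$. With $c_0=\int_{B_2\setminus B_1}|y|^{-n-\beta}\,dy$, it follows from \eqref{Mf} that
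$$
\T(r,t')\geq c_0\sum_{k=0}^\infty R_k^{-\beta}M(R_k,t')\geq c_0(1-C\kappa)F(r)\geq\frac{c_0}2F(r),\qquad t\leq t'\leq0,
$$
if $\lambda_0$ is small. This is \eqref{shortT}.

Finally, $|\T(r,t')-\T(2r,t')|\leq Cr^{-\beta}a(2r)$. Hence Lemma \ref{mean} and \eqref{ahat} give
$$
\Big|M(R_k,t)+\int_t^0\T(r,t')\,dt'\Big|\leq C\hat f(r)+C\kappa\tau F(r),\qquad k=0,1 .
$$
By \eqref{rad3}, we conclude that
$$
v(r,t)\leq M(r,t)+C(M(2r,t)-M(r,t))\leq C\hat f(r)-\Big(\frac{c_0}2-C\kappa\Big)\tau F(r),
$$
and \eqref{shortv} follows for small $\lambda_0$.
\end{proof}

The following lemma is the core of the argument.

\begin{Lemma}\label{return}
There are $\eta_0\in(0,\frac14)$ and $N>p$, depending only on $n$, $p$ and $s$, such that the following holds. If $0<\eta\leq\eta_0$, $\eta r^\beta\leq T$ and $g(r)\geq\eta$, then $g(2^{-k}r)\geq2\eta$ for some integer $k\geq1$ with $2^{-k}\geq\eta^N$.
\end{Lemma}

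\begin{proof}
Since $p>3$ and $\beta>2$, there is a nonempty interval of exponents $\theta$ with
\begin{equation}\label{theta}
\max\Big\{2,\frac\beta{p-2}\Big\}<\theta<\beta .
\end{equation}
Let $\theta$ be its midpoint and $N=\frac{2+p\theta}{\theta-2}$. The constants below do not depend on $\eta$, and $\eta_0$ will be decreased finitely many times.

By scaling we may assume that $r=1$ and $F(1)=1$. Then $T\geq\eta$ and $f(1)\geq\eta$. Let $\rho_i=2^{-i}$ for $i\in\mathbb Z$. Let $j_0$ be the smallest integer with $\rho_{j_0}\leq\eta^p$, and $j_1$ the largest integer with $\rho_{j_1}\geq\eta^N$. For small $\eta$ we have $j_1\geq j_0+3$. Suppose, for a contradiction, that
$$
g(\rho_i)<2\eta\quad\text{for }1\leq i\leq j_1 .
$$
\textbf{Step 1: Location of the negative phase.} Since $j_1\leq N\log_2\frac1\eta$, it follows from \eqref{Frec} that, for small $\eta$,
$$
1\leq F(\rho_i)\leq(1-2\eta)^{-j_1}\leq2\quad\text{for }0\leq i\leq j_1,
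$$
while $F(\rho_i)\leq1$ for $i\leq0$. Thus $f(\rho_i)\leq4\eta\rho_i^\beta$ for $1\leq i\leq j_1$ and $f(\rho_i)\leq\rho_i^\beta$ for $i\leq0$. Consequently
$$
\hat f(\rho_j)\leq C\big(\eta+\rho_j^{1/p}\big)\rho_j^\beta\leq C\eta\rho_j^\beta\quad\text{for }j_0\leq j\leq j_1 .
$$
We put
$$
\tau_j=L\eta\rho_j^\beta\quad\text{and}\quad\Gamma_j=[-\tau_{j-1},-\tau_j].
$$
Here $L=L(n,p,s)\geq1$ is fixed so large that, for $r=\rho_j$ and $|t|\geq\tau_j$, the first term on the right-hand side of \eqref{shortv} is at most half of the second in absolute value. If $\eta$ is small, then $\tau_{j-1}\leq\lambda_0\rho_j^\beta$ and $\tau_{j_0-1}\leq\eta\leq T$. Hence, for $j_0\leq j\leq j_1$ and $t\in\Gamma_j$, Lemma \ref{short} gives
\begin{equation}\label{location}
v(\rho_j,t)\leq-c\tau_j,\qquad A(\rho_j,t)\leq C\tau_j,\qquad A(\rho_i,t)\leq C\rho_i^\beta\quad\text{for }i\leq j .
\end{equation}
\textbf{Step 2: Decay of the oscillation.} We claim that, for some $\Lambda=\Lambda(n,p,s)\geq1$,
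\begin{equation}\label{claim}
D(\rho_k,t)\leq E_{k,j}:=\Lambda\tau_j2^{-\theta(k-j)}\quad\text{for }t\in\Gamma_j\text{ and }j_0\leq j<k\leq j_1 .
\end{equation}
We use induction on $k-j$. If $k-j\leq2$, then $D(\rho_k,t)\leq CO(\rho_j,t)\leq C\tau_j$ by \eqref{rad2}, \eqref{rad1} and \eqref{location}. This fixes $\Lambda$.

Let $k-j\geq3$ and $t\in\Gamma_j$. The induction hypothesis, \eqref{rad2} and \eqref{location} give
$$
O(\rho_l,t)\leq CE_{l,j}\quad\text{for }j\leq l\leq k-1 .
$$
Thus Lemma \ref{oscillation} applies on $\Gamma_j$ with $r=\rho_k$, $4r=\rho_{k-2}$, $m=c\tau_j$ and $d=CE_{k,j}$.

We estimate $w$ on the annuli $\rho_{i+1}<|y|\leq\rho_i$, $i\leq k-3$. If $j\leq i\leq k-3$, then $v\leq-m$ on $\overline{B_{\rho_i}}$, and by \eqref{rad1}
$$
w(y,t)\leq\frac{v(\rho_i,t)-v(\rho_{k-2},t)}m\leq\frac{2^n}m\sum_{l=i}^{k-3}O(\rho_l,t)\leq C2^{-\theta(i-j)}.
$$
The case $i=j$ and \eqref{location} also show that $|v(\rho_{k-2},t)|\leq C\tau_j\leq C\rho_j^\beta$. If $i<j$, we therefore get $w(y,t)\leq C(\rho_i^\beta/\tau_j)^{\frac1{p-1}}$ from \eqref{location}. Moreover, $d/m\leq C2^{-\theta(k-j)}$ and $|\Gamma_j|\leq C\tau_j$. Since $\tau_j\rho_i^{-\beta}=L\eta2^{\beta(i-j)}$ and $\theta(p-2)>\beta$, we obtain
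$$
\int_{\Gamma_j}Q\,dt\leq C\sum_{i=j}^k\frac{\tau_j}{\rho_i^\beta}\,2^{-\theta(p-2)(i-j)}+C\sum_{i<j}\Big(\frac{\tau_j}{\rho_i^\beta}\Big)^{\frac1{p-1}}\leq C\eta^{\frac1{p-1}} .
$$
The right endpoint $-\tau_j$ of $\Gamma_j$ belongs to $\Gamma_{j+1}$. By the induction hypothesis,
$$
D(\rho_k,-\tau_j)\leq E_{k,j+1}=2^{\theta-\beta}E_{k,j}.
$$
Lemma \ref{oscillation} on $[t,-\tau_j]$ now gives
\begin{equation}\label{gain}
D(\rho_k,t)+c\rho_k^2\int_t^{-\tau_j}G\,dt'\leq\Big(2^{\theta-\beta}+C\kappa+C\kappa^{1-p}\eta^{\frac1{p-1}}\Big)E_{k,j}\leq E_{k,j}.
\end{equation}
For the last inequality we used $\theta<\beta$, and chose first $\kappa$ and then $\eta_0$ small, independently of $j$ and $k$. This proves \eqref{claim}.\\
\textbf{Step 3: The contradiction.} We use \eqref{gain} with $j=j_0$, $k=j_1$ and $t=-\tau_{j_0-1}$. For $t'\in\Gamma_{j_0}$ we have $|t'|\leq C\eta^{p\beta}$, so that \eqref{shortM} gives
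$$
v(1,t')\geq M(1,t')\geq\eta-C\eta^\beta\geq\frac\eta2 .
$$
Since $u(4\rho_{j_1},t')<0$, integration over $|y|>1$ shows that $G(t')\geq c\eta$. As $D\geq0$ and $|\Gamma_{j_0}|\geq\tau_{j_0}$, it follows from \eqref{gain} that $\eta\rho_{j_1}^2\leq C(\rho_{j_1}/\rho_{j_0})^\theta$. Recalling that $\rho_{j_0}>\frac12\eta^p$, $\rho_{j_1}<2\eta^N$ and $\theta>2$, we arrive at
$$
\eta^{1+p\theta}\leq C\eta^{N(\theta-2)}=C\eta^{2+p\theta}.
$$
This is false if $\eta_0$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{focusing}]
We choose $r$ with $f(r)>0$, and then an integer $l\geq0$ so large that $\eta=2^{-l}\eta_0$ satisfies $g(r)\geq\eta$ and $\eta r^\beta\leq T$. Lemma \ref{return} gives $r'\leq\frac r2$ with $g(r')\geq2\eta$, and we still have $2\eta(r')^\beta\leq T$. After $l$ such steps we reach a radius $r_0$ with $g(r_0)\geq\eta_0$ and $\eta_0r_0^\beta\leq T$. From then on we apply the lemma with $\eta=\eta_0$. We obtain radii $r_0>r_1>\dots$ whose ratios are powers of two, with
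$$
\eta_0^Nr_i\leq r_{i+1}\leq\frac{r_i}2\quad\text{and}\quad g(r_i)\geq\eta_0 .
$$
Define $\epsilon\in(0,1)$ by $\eta_0^{N\epsilon}=1-\eta_0$. By \eqref{Frec},
$$
F(r_{i+1})\geq\frac{F(2r_{i+1})}{1-\eta_0}\geq\frac{F(r_i)}{1-\eta_0}\geq\Big(\frac{r_i}{r_{i+1}}\Big)^\epsilon F(r_i).
$$
Thus $F(r_i)\geq b_0r_i^{-\epsilon}$, where $b_0=r_0^\epsilon F(r_0)>0$. For $r_{i+1}\leq r\leq r_i$ we conclude that
$$
v(r,0)\geq f(r_{i+1})\geq\eta_0r_{i+1}^\beta F(r_{i+1})\geq cb_0r^{\beta-\epsilon}.
$$
This is the first estimate of the theorem.

By \eqref{shortM} and $g(r_i)\geq\eta_0$, there is $\lambda_1=\lambda_1(n,p,s)\leq\lambda_0$ such that $v(r_i,t)\geq M(r_i,t)>0$ if $|t|\leq\min\{T,\lambda_1r_i^\beta\}$. Given $t<0$ close to zero, let $i$ be the largest index with $|t|\leq\lambda_1r_i^\beta$. Then $r_i\leq C|t|^{1/\beta}$, and the third estimate follows.

Since $u(0,t)<0$ and $F(r_i)\geq r_i^{-\beta}f(r_i)\geq r_i^{-\beta}v(0,0)$, we get from \eqref{shortT} that
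$$
\int_{\R^n}\frac{(u(y,t)-u(0,t))^{p-1}}{|y|^{n+\beta}}\,dy\geq\T(r_i,t)\geq cF(r_i)\geq c\max\Big\{\frac{v(0,0)}{|t|},\,b_0|t|^{-\frac\epsilon\beta}\Big\}.
$$
By Lemma \ref{center}, the left-hand side is integrable up to $t=0$. Hence $v(0,0)=0$, and the same lemma gives $v(0,t)\leq-cb_0|t|^{1-\frac\epsilon\beta}$. This is the second estimate.
\end{proof}

\section{Loss of regularity for the Cauchy problem}
In this section no symmetry is assumed unless stated otherwise, and constants may depend on the solution.

\begin{proof}[Proof of Theorem \ref{nodal}]
The uniform H\"older bound and the continuity in $L^p_{\loc}$ imply that $u$ is continuous in $B\times[0,T]$. Since $\gamma(p-1)>\beta$, the integral defining $\mathcal Lu(x,t)$ converges absolutely for $x\in B$. For small $\rho$, its part over $|x-y|<\rho$ is at most $C\rho^{\gamma(p-1)-\beta}$, locally uniformly in $B\times[0,T]$. The remaining part is continuous in $(x,t)$, because $u$ is bounded and belongs to $C([0,T];L^p_{\loc}(\R^n))$. Hence $\mathcal Lu$ is continuous. By Fubini's theorem, $\E(u,\phi)=\int\phi\,\mathcal Lu\,dx$ for $\phi\in C_0^\infty(B)$, so that $\partial_tv=-\mathcal Lu$ holds pointwise.

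Suppose that $u(x_0,t_0)=0$ and $\mathcal Lu(x_0,t_0)\neq0$, where $x_0\in B$ and $0<t_0<T$. Replacing $u$ by $-u$ if necessary, we have $\partial_tv\geq c>0$ in $B'\times[t_0-h,t_0+h]$ for some $h>0$ and some ball $B'\subset B$ centered at $x_0$. After shrinking $B'$, we also have $v(\cdot,t_0-h)<0<v(\cdot,t_0+h)$ in $B'$. Thus, for each $x\in B'$, the function $v(x,\cdot)$ has exactly one zero $\vartheta(x)$ in $[t_0-h,t_0+h]$. For $x,y\in B'$,
$$
c|\vartheta(x)-\vartheta(y)|\leq|v(y,\vartheta(x))|=|u(y,\vartheta(x))-u(x,\vartheta(x))|^{p-1}\leq C|x-y|^{\gamma(p-1)} .
$$
Since $\gamma(p-1)>1$, the function $\vartheta$ is constant. Hence $u(\cdot,t_0)=0$ in $B'$, and $x_0$ is not a boundary point of the zero set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cauchy}]
The existence statements and (i) are contained in Lemma \ref{existence}. Let $u$ be any solution of the Cauchy problem. The measure of $\{u(\cdot,t)<\frac12\}$ is bounded uniformly in $t$. Thus there is $R>0$ such that $u(\cdot,t)\geq\frac12$ on at least half of every ball of radius $R$, and
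\begin{equation}\label{push}
\int_{\R^n}\frac{u_+(y,t)^{p-1}}{|x-y|^{n+\beta}}\,dy\geq c>0\quad\text{for all }x\in\R^n\text{ and }t\geq0 .
\end{equation}
\textbf{Proof of (ii):} Suppose that $u$ is Lipschitz in space, uniformly on every bounded time interval. Theorem \ref{nodal} applies with $\gamma=1$, and $\partial_tv=-\mathcal Lu$ is bounded on $\R^n\times[0,T]$ for every $T$. Hence $m(t)=\inf_xv(x,t)$ is locally Lipschitz. Moreover, $u(x,t)\to1$ as $|x|\to\infty$, so the infimum is attained at some point $x_t$ whenever $m(t)\leq0$. If $m$ is differentiable at such a time $t>0$, then $m'(t)=-\mathcal Lu(x_t,t)\geq c$ by \eqref{push}. Since $m(0)<0$, there is $t_0>0$ with $m(t_0)=0$. The zero set of $u(\cdot,t_0)\geq0$ is nonempty and compact, and so it has a boundary point $x_0$. By \eqref{push} we have $\mathcal Lu(x_0,t_0)<0$, which contradicts Theorem \ref{nodal}.\\
\textbf{Proof of (iii):} Let $u$ be radially nondecreasing. The function $v(0,\cdot)=\inf_{r>0}M(r,\cdot)$ is upper semicontinuous, so that $\{t\geq0:v(0,t)\geq0\}$ is closed. This set does not contain $0$, and it is nonempty by Lemma \ref{center} and \eqref{push}. Let $T$ be its smallest element. By \eqref{push}, $u(\cdot,T)\not\equiv0$, and Theorem \ref{focusing} applies.

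Since $p-1>2$, that theorem holds with one and the same $\epsilon=\epsilon_0(n,p)\in(0,\frac12]$ for all $s$ with $p-1\leq sp\leq p-\frac12$. If $p-1\leq sp<p-1+\epsilon_0$, then $\frac{sp-\epsilon_0}{p-1}<1$, and $(u(r,T)-u(0,T))/r\to\infty$ as $r\to0$.
\end{proof}

\section{Appendix}
We construct the solutions used in Theorem \ref{cauchy} by the standard implicit time discretization. See \cite{AL} for the method and \cite{CH,KMNY} for related nonlocal existence results. Constants may depend on $u_0$.

\begin{Lemma}\label{existence}
Let $p>2$ and $u_0-1\in C_0^\infty(\R^n)$. The Cauchy problem has a solution $u$ with $\min u_0\leq u\leq\max u_0$. This solution is radially nondecreasing if $u_0$ is. If $\min u_0>0$, then $\|\nabla\log u(\cdot,t)\|_\infty\leq\|\nabla\log u_0\|_\infty$ for all $t\geq0$.
\end{Lemma}

\begin{proof}
Let $X=L^2(\R^n)\cap W^{s,p}(\R^n)$ and $h>0$. Given a bounded $u_k\in1+X$, let $u_{k+1}$ minimize
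$$
\frac hp\E(u,u)+\int\Big(\frac{|u|^p-1}p-(u-1)\Big)dx-\int(1-J(u_k))(1-u)\,dx
$$
over $1+X$. The integrand of the second term is comparable to $|u-1|^2+|u-1|^p$, and $1-J(u_k)\in L^2(\R^n)$. Thus the functional is continuous, coercive and strictly convex. Its unique minimizer satisfies
\begin{equation}\label{scheme}
\int(J(u_{k+1})-J(u_k))\phi\,dx+h\,\E(u_{k+1},\phi)=0\quad\text{for all }\phi\in X .
\end{equation}
\textbf{Pointwise properties:} Testing \eqref{scheme} with $(u_{k+1}-\max u_0)_+$ and $(\min u_0-u_{k+1})_+$, we see by induction that $\min u_0\leq u_k\leq\max u_0$.

Suppose that $\min u_0>0$. Let $e\in\R^n$ and $\lambda=\exp(|e|\,\|\nabla\log u_0\|_\infty)\geq1$. The sequences $u_k(\cdot+e)$ and $\lambda u_k$ both satisfy \eqref{scheme}. We subtract the two equations and test with $(u_{k+1}(\cdot+e)-\lambda u_{k+1})_+\in X$. Since $J$ is increasing, it follows by induction that $u_k(\cdot+e)\leq\lambda u_k$.

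Suppose that $u_0$ and $u_k$ are radially nondecreasing. Then $1-u_{k+1}\geq0$, and $1-J(u_k)$ is nonnegative and radially nonincreasing. Replace $1-u_{k+1}$ by its symmetric decreasing rearrangement. This does not increase the $W^{s,p}$ seminorm, by the theorem of Almgren and Lieb \cite{AlLi}. It preserves the second term of the functional, and it does not increase the third by the Hardy--Littlewood inequality. By uniqueness of the minimizer, $u_{k+1}$ is radially nondecreasing.\\
\textbf{Energy bounds:} The function $\Theta(b)=\frac{p-1}p(|b|^{\frac p{p-1}}-1)-(b-1)$ is convex and $\Theta'(J(a))=a-1$. Testing \eqref{scheme} with $u_{k+1}-1$, we see that $\int\Theta(J(u_k))\,dx$ is nonincreasing in $k$. Since $\Theta(J(a))$ is comparable to $(a-1)^2$ on bounded intervals, $\|u_k-1\|_{L^2}\leq C$.

Next we test with $u_{k+1}-u_k$. With $V(a)=|a|^{\frac{p-2}2}a$, we have
$$
(J(a)-J(b))(a-b)\geq c|V(a)-V(b)|^2\quad\text{and}\quad|V(a)-V(b)|^2\geq c|a-b|^p .
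$$
By convexity of the energy, we obtain $\E(u_k,u_k)\leq\E(u_0,u_0)$ and $\sum_k\|V(u_{k+1})-V(u_k)\|_{L^2}^2\leq Ch$. The Cauchy--Schwarz inequality then gives $\|u_k-u_l\|_{L^p}^p\leq Ch|k-l|$.\\
\textbf{Passage to the limit:} Let $u^h(t)=u_k$ for $(k-1)h<t\leq kh$. The values of $u^h$ are bounded in $1+W^{s,p}(\R^n)$, and hence lie in a fixed compact subset of $L^p_{\loc}(\R^n)$. Moreover, $\|u^h(t)-u^h(t')\|_{L^p}^p\leq C(|t-t'|+h)$. By the Arzel\`a--Ascoli argument, a sequence $u^h$ with $h\to0$ converges in $L^p_{\loc}(\R^n)$, locally uniformly in $t$, to some $u\in C([0,\infty);L^p_{\loc}(\R^n))$. The limit inherits the above bounds and pointwise properties. For each $t$, the functions $J(\delta u^h(t))$ are bounded in $L^{p'}(\mu)$ and converge locally in Lebesgue measure to $J(\delta u(t))$, so they also converge weakly. Summing \eqref{scheme} over $k$ and using dominated convergence in $t$, we obtain \eqref{weak}.
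\end{proof}

\end{document}
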